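\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A martingale proof of the sharp upper bound on hitting probabilities for nonlinear stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

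\begin{abstract}
Consider $d$ independent copies of the solution to a nonlinear stochastic heat equation on the line. Dalang, Nualart and Pu showed that the probability that this random field hits a compact set is at most a constant times the $(d-6)$-dimensional Hausdorff measure of the set. Their proof uses Malliavin calculus to estimate a joint density that involves a supremum. We give a short, self-contained proof based on It\^o's formula, Burkholder's inequality and dyadic chaining. It requires only that the diffusion coefficient be bounded, Lipschitz and uniformly elliptic, and it applies equally to coupled systems.
\end{abstract}

\section{Introduction}

Let $U=(U(t,x))$ be a continuous random field with values in $\R^d$, and let $I\subset(0,\infty)$ and $J\subset\R$ be compact intervals of positive length. The \emph{hitting probability} of a compact set $A\subset\R^d$ is $\P\{U(I\times J)\cap A\neq\emptyset\}$. One usually tries to bound it from below by a Bessel--Riesz capacity $\mathrm{Cap}_\beta(A)$ and from above by a Hausdorff measure $\mathscr H_\beta(A)$, with the same index $\beta$ on both sides.

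This has been achieved for a large class of Gaussian fields \cite{BLX}. For systems of linear stochastic heat equations, Mueller and Tribe \cite{MT} found that the critical dimension for hitting points is $6$, and Dalang, Khoshnevisan and E.~Nualart \cite{DKN07} obtained both bounds with $\beta=d-6$.

The subject of this paper is the nonlinear system
\begin{equation}\label{eq:SHE}
\frac{\partial}{\partial t}U(t,x)=\frac12\frac{\partial^2}{\partial x^2}U(t,x)+\sigma(U(t,x))\,\dot W(t,x),\qquad U(0,\cdot)=0,
\end{equation}
where $t>0$, $x\in\R$, $\dot W$ is an $\R^d$-valued space-time white noise and $\sigma$ takes values in the $d\times d$ matrices. For smooth, bounded and uniformly elliptic $\sigma$, and with a bounded interval as spatial domain, it was proved in \cite{DKN09} that for each $\eta>0$, and for $A$ in a fixed bounded set,
\begin{equation}\label{eq:DKN}
c^{-1}\,\mathrm{Cap}_{d-6+\eta}(A)\le \P\{U(I\times J)\cap A\neq\emptyset\}\le c\,\mathscr H_{d-6-\eta}(A).
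\end{equation}
Dalang and Pu \cite{DP} treated the equation on the line and removed $\eta$ from the lower bound. For the upper bound, this was done by Dalang, D.~Nualart and Pu when the coordinates are independent.

\begin{theorem}[{\cite[Theorem 2.1]{DNP}}]\label{th:DNP}
Let $\sigma_0:\R\to\R$ and its first three derivatives be bounded, and assume that $\inf|\sigma_0|>0$. Let the coordinates of $U$ be independent copies of the solution to \eqref{eq:SHE} in dimension one with coefficient $\sigma_0$. For each $N>0$, there is $c<\infty$ such that every compact set $A\subset[-N,N]^d$ satisfies
\[
\P\{U(I\times J)\cap A\neq\emptyset\}\le c\,\mathscr H_{d-6}(A).
\]
\end{theorem}

The proof in \cite{DNP} approximates the increments of the solution by those of the linear equation. It then writes the joint density of the solution and of a local supremum of the linear solution by means of iterated Skorohod integrals, and estimates the 35 resulting terms. We know of no other proof in the literature.

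Our aim is to prove Theorem \ref{th:DNP} by elementary stochastic calculus. We use no Malliavin calculus, no comparison with the linear equation, and no previously known density estimate. The central inequality says that requiring $U(p)$ to lie in a small ball does not enlarge the nearby increments:
\begin{equation}\label{eq:intro}
\E\left[|U(p)-U(q)|^m\,\one_{\{|U(p)-z|\le\ep\}}\right]\le C\,\ep^d\,\Delta(p,q)^m\qquad\text{if }\Delta(p,q)\le\ep.
\end{equation}
Here $\Delta$ is the parabolic distance, $m>d$, and the space-time point $q$ is not later than $p$. A chaining argument turns \eqref{eq:intro} into the theorem.

Separating the two factors in \eqref{eq:intro} by H\"older's inequality would replace $\ep^d$ by $\ep^{d-\eta}$, as in \eqref{eq:DKN}. Instead, we split the increment according to the age of the noise. Noise of age about $(2^k\ep)^4$ contributes only about $2^{-k}\Delta(p,q)$. By conditioning on the earlier noise, this contribution can be separated from the indicator at the price of enlarging the ball by a factor $2^k$. The gain $2^{-km}$ outweighs the loss $2^{kd}$. What remains is a small ball estimate for the martingale $s\mapsto\E[U(p)\mid\F_s]$, which follows from one application of It\^o's formula.

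Several of the ingredients have a history. In the small ball estimate we freeze the coefficient at the target point, which is the first step of Levi's parametrix method; see \cite[Chapter 1]{Fri}, and \cite{BP} for a probabilistic use. Applying It\^o's formula to the above martingale is the idea behind the mild It\^o formula of \cite{DJR}. A different way of freezing coefficients is used in \cite{FP,Rom} to study densities without Malliavin calculus. For smooth $\sigma$ and $s$ bounded away from the time of $p$, a small ball estimate for the same martingale appears in \cite[Proposition 5.7]{LX}, where it is derived by Malliavin calculus. Splitting the stochastic integral into recent and older noise is a familiar device; see for instance \cite{DMX}. Finally, the chaining is an adaptation of Kolmogorov's, and the concluding covering argument is the standard one of \cite[Theorem 3.1]{DKN07}.

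\section{Main results}

We assume that there are constants $\Sigma,\kappa>0$ such that for all $z,w\in\R^d$, the matrix $\sigma(z)$ is invertible and
\begin{equation}\label{eq:H}
|\sigma(z)|\le\Sigma,\qquad |\sigma(z)-\sigma(w)|\le\Sigma\,|z-w|,\qquad |\sigma(z)^{-1}|\le\kappa^{-1},
\end{equation}
where $|\cdot|$ denotes the Euclidean norm of a vector or the operator norm of a matrix. For space-time points $p=(t,x)$ and $q=(t',x')$, set
\[
\Delta(p,q)=\max\left(|t-t'|^{1/4},|x-x'|^{1/2}\right),\qquad
G_p(s,y)=\frac{\e^{-(x-y)^2/(2(t-s))}}{\sqrt{2\pi(t-s)}}\,\one_{\{s<t\}}.
\]
Let $(\F_s)$ be the augmented filtration of the noise. For deterministic $h\in L^2(\R_+\times\R)$, we abbreviate the It\^o--Walsh integral as
\[
Z(h)=\int_0^\infty\!\!\int_\R h(s,y)\,\sigma(U(s,y))\,W(\d s\,\d y).
\]
The solution of \eqref{eq:SHE} is the continuous adapted random field such that $U(p)=Z(G_p)$ a.s.\ for each $p$; see \cite{Walsh} or \cite[Chapter 4]{DSS}. Writing $\one_{[a,b]}$ for the indicator of $[a,b]\times\R$, we recall that $s\mapsto Z(h\one_{[0,s]})$ is a continuous square-integrable martingale with covariation matrix
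\begin{equation}\label{eq:QV}
\int_0^s\!\int_\R h(\theta,y)^2\,(\sigma\sigma^{\mathsf T})(U(\theta,y))\,\d y\,\d\theta .
\end{equation}

For $\beta\ge0$, $\mathscr H_\beta(A)$ is the limit, as $\delta\downarrow0$, of the infimum of $\sum_i(2\rho_i)^\beta$ over finite or countable covers of $A$ by open balls with radii $\rho_i\le\delta$. For $\beta<0$, we follow the usual convention $\mathscr H_\beta(A)=\infty$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:H}, and let $I\subset(0,\infty)$ and $J\subset\R$ be compact intervals of positive length. There is $c=c(d,I,J,\Sigma,\kappa)<\infty$ such that every compact set $A\subset\R^d$ satisfies
\begin{equation}\label{eq:main}
\P\{U(I\times J)\cap A\neq\emptyset\}\le c\,\mathscr H_{d-6}(A).
\end{equation}
\end{theorem}

Theorem \ref{th:DNP} is the special case $\sigma(z)=\mathrm{diag}(\sigma_0(z_1),\dots,\sigma_0(z_d))$, with $\kappa=\inf|\sigma_0|$ and with $\Sigma$ a bound for $|\sigma_0|$ and $|\sigma_0'|$. Our constant depends neither on $N$ nor on higher derivatives of $\sigma_0$. It does depend on $d$ and $\kappa$, as does the constant obtained in \cite{DNP}, where these are fixed by the standing assumptions.

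The first ingredient of the proof concerns the martingale
\[
M_s(p)=\E[U(p)\mid\F_s]=Z(G_p\one_{[0,s]}),\qquad p=(t,x),\quad 0\le s\le t.
\]

\begin{proposition}\label{pr:ball}
There is $C<\infty$ such that for all $p=(t,x)\in I\times J$, $s\in[0,t]$, $z\in\R^d$, and $r>0$ with $r^4\ge t-s$,
\[
\P\{|M_s(p)-z|\le r\}\le C\,r^d.
\]
\end{proposition}

We prove this in Section \ref{s:ball}. It is the only step that uses the Lipschitz and ellipticity conditions.

\medskip
\noindent\emph{A criterion for general random fields}
\medskip

The next statement does not involve the equation. Write $q\preceq p$ if the time coordinate of $q$ is at most that of $p$.

\begin{theorem}\label{th:criterion}
Let $U$ be any continuous $\R^d$-valued random field on $I\times J$. Suppose that there are $m>12$ and $K<\infty$ such that for all $z\in\R^d$ and $\ep>0$:

\smallskip
(1) $\P\{|U(p)-z|\le\ep\}\le K\ep^d$ for all $p\in I\times J$;

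\smallskip
(2) for all $p,q\in I\times J$ with $q\preceq p$ and $\Delta(p,q)\le\ep$,
\begin{equation}\label{eq:two}
\E\left[|U(p)-U(q)|^m\,\one_{\{|U(p)-z|\le\ep\}}\right]\le K\ep^d\,\Delta(p,q)^m .
\end{equation}
Then \eqref{eq:main} holds for all compact sets $A\subset\R^d$, with $c=c(d,I,J,m,K)$.
\end{theorem}

The proof is in Section \ref{s:criterion}.

\medskip
\noindent\emph{The two-point estimate for the heat equation}
\medskip

In Section \ref{s:two}, we deduce the following result from Proposition \ref{pr:ball}.

\begin{theorem}\label{th:two}
Assume \eqref{eq:H}. For each integer $m>d$, the solution of \eqref{eq:SHE} satisfies hypothesis (2) of Theorem \ref{th:criterion}, with $K=K(d,I,J,\Sigma,\kappa,m)$.
\end{theorem}

\noindent\emph{Proof of Theorem \ref{th:main}.} Apply Theorem \ref{th:criterion} with $m=d+12$. Hypothesis (1) is the case $s=t$ of Proposition \ref{pr:ball}, and hypothesis (2) is Theorem \ref{th:two}. \qed

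\begin{remark}
An extension to coupled systems with a drift term is suggested in \cite[Remark 2.5]{DNP}. Theorem \ref{th:main} gives this extension when the drift is zero. Suppose instead that there is a drift, that both coefficients are bounded with bounded derivatives of all orders, and that $\sigma$ is uniformly elliptic. Then \cite[Theorem 1.1]{DP} states that, uniformly over distinct $p,q\in I\times J$, the density of $U(p)$ is bounded and the density of $(U(p),U(q))$ at $(z_1,z_2)$ is at most $c\Delta^{-d}\exp(-|z_1-z_2|^2/(c\Delta^2))$, where $\Delta=\Delta(p,q)$. Integrating these bounds gives hypotheses (1) and (2), so \eqref{eq:main} holds in that case too. This remark is not used below.
\end{remark}

We write $\|Y\|_m=(\E[|Y|^m])^{1/m}$, and $\|h\|_{L^2}$ for the norm in $L^2(\R_+\times\R)$. The letter $C$ stands for a finite constant that can vary between occurrences. It depends only on $d,I,J,\Sigma,\kappa$ and the order of the moment being estimated (in Section \ref{s:criterion}, only on $d,I,J,m,K$). Two routine estimates, on the heat kernel and on the moments of $Z(h)$, are proved in Section \ref{s:tech}.

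\section{Proving Proposition \ref{pr:ball}}\label{s:ball}

Fix $p=(t,x)$, $s$, $z$ and $r$ as in the statement. For $\theta\in[0,s]$, define
\[
X_\theta=\sigma(z)^{-1}(M_\theta(p)-z),\qquad
v(\theta)=r^2+\sqrt{(t-\theta)/\pi}-\sqrt{(t-s)/\pi}.
\]
By \eqref{eq:G1} and the assumption $r^4\ge t-s$,
\begin{equation}\label{eq:v}
v'(\theta)=-\int_\R G_p(\theta,y)^2\,\d y\quad(\theta<s),\qquad v(\theta)\ge v(s)=r^2,\qquad v(\theta)\ge\sqrt{(t-\theta)/\pi}.
\end{equation}
For $v>0$ and $w\in\R^d$, let $g(v,w)=v^{-d/2}\e^{-|w|^2/(2v)}$, and set
\[
f(\theta)=\E[g(v(\theta),X_\theta)].
\]
On the event $\{|M_s(p)-z|\le r\}$, we have $|X_s|\le r/\kappa$, hence $g(v(s),X_s)\ge r^{-d}\e^{-1/(2\kappa^2)}$. It is therefore enough to show that $f(s)\le C$.

\medskip
\noindent\emph{Step 1: It\^o's formula.} For $w\in\R^d$, put
\[
a(w)=\sigma(z)^{-1}\sigma(w)\big(\sigma(z)^{-1}\sigma(w)\big)^{\mathsf T}.
\]
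Then $a(z)=\Id$, and $|a(w)-\Id|\le C|w-z|$ by \eqref{eq:H}. By \eqref{eq:QV}, the covariation matrix of the martingale $X$ has derivative $\int_\R G_p(\theta,y)^2a(U(\theta,y))\,\d y$. Let $\nabla^2g$ be the Hessian of $g$ in $w$. We have
\[
\partial_v g=\tfrac12\tr\nabla^2g,\qquad |\nabla^2g(v,w)|\le v^{-1}\left(1+|w|^2/v\right)g(v,w).
\]
The derivatives of $g$ are bounded on $\{v\ge r^2\}$, so the stochastic integral in It\^o's formula for $g(v(\theta),X_\theta)$ has mean zero. Using \eqref{eq:v}, we find that $f$ is absolutely continuous on $[0,s]$ and that for a.e.\ $\theta$,
\begin{equation}\label{eq:Ito}
f'(\theta)=\frac12\int_\R G_p(\theta,y)^2\,\E[\Gamma(\theta,y)]\,\d y,
\end{equation}
where
\[
\Gamma(\theta,y)=\tr\Big(\nabla^2g(v(\theta),X_\theta)\,\big[a(U(\theta,y))-\Id\big]\Big).
\]

\medskip
\noindent\emph{Step 2: a bound on $\Gamma$.} Fix $\theta<s$ and $y\in\R$. Write $v=v(\theta)$, $g=g(v,X_\theta)$, and
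\[
\xi=\frac{|X_\theta|}{\sqrt v},\qquad \zeta=\frac{|U(\theta,y)-M_\theta(p)|}{\sqrt v}.
\]
Then $|U(\theta,y)-z|\le C\sqrt v\,(\xi+\zeta)$. Since $g^{1/(2d)}=v^{-1/4}\e^{-\xi^2/(4d)}$, and this exponential absorbs powers of $\xi$,
\[
|\Gamma(\theta,y)|\le Cv^{-1/2}\,g\,(1+\xi^2)(\xi+\zeta)\le Cv^{-3/4}\,g^{1-1/(2d)}\,(1+\zeta).
\]
H\"older's inequality now gives
\begin{equation}\label{eq:Gamma}
\E[|\Gamma(\theta,y)|]\le Cv^{-3/4}f(\theta)^{1-1/(2d)}\left(1+\|\zeta\|_{2d}\right).
\end{equation}
We have $U(\theta,y)-M_\theta(p)=Z((G_{(\theta,y)}-G_p)\one_{[0,\theta]})$. By Lemma \ref{lem:BDG}, \eqref{eq:G2} and \eqref{eq:v},
\begin{equation}\label{eq:zeta}
\|\zeta\|_{2d}\le C\,\frac{\Delta(p,(\theta,y))}{\sqrt v}\le C\left(1+\frac{|x-y|^{1/2}}{(t-\theta)^{1/4}}\right).
\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.} The substitution $y=x+y'\sqrt{t-\theta}$ shows that
\[
\int_\R G_p(\theta,y)^2\left(1+\frac{|x-y|^{1/2}}{(t-\theta)^{1/4}}\right)\d y=C(t-\theta)^{-1/2}.
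\]
Also, $v(\theta)^{-3/4}\le C(t-\theta)^{-3/8}$ by \eqref{eq:v}, and $f^{1-1/(2d)}\le1+f$. Therefore \eqref{eq:Ito}--\eqref{eq:zeta} yield
\[
f'(\theta)\le C\,(t-\theta)^{-7/8}\,(1+f(\theta))\qquad\text{for a.e. }\theta\in[0,s].
\]
The singularity is integrable, so $1+f(s)\le(1+f(0))\exp(8Ct^{1/8})$. Finally, $f(0)\le v(0)^{-d/2}\le(\pi/t)^{d/4}$. Since $t$ lies in the compact set $I\subset(0,\infty)$, we obtain $f(s)\le C$. \qed

\section{Proof of Theorem \ref{th:criterion}}\label{s:criterion}

We may assume that $d\ge6$. Let $p_0$ be the lower left corner of $I\times J$. For $j\ge0$, consider the grid
\[
D_j=(I\times J)\cap\left(p_0+2^{-4j}\mathbb Z\times2^{-2j}\mathbb Z\right),
\]
which has at most $C2^{6j}$ points. For $p\in I\times J$, let $\pi_jp\in D_j$ be obtained by rounding both coordinates of $p$ down to the grid. Then $\pi_jp\preceq p$, $\Delta(p,\pi_jp)\le2^{-j}$, and $\pi_{j-1}\pi_jp=\pi_{j-1}p$.

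Fix $z\in\R^d$ and $\ep=2^{-n}$, where $n\ge0$ is an integer. We claim that
\begin{equation}\label{eq:hitball}
\P\{\exists\,p\in I\times J:\ |U(p)-z|<\ep\}\le C\ep^{d-6}.
\end{equation}
For $j\ge n$, let $\ep_j=\ep+2^{-(n+j)/2}$, so that $\ep<\ep_j\le2\ep$. Suppose that $|U(p)-z|<\ep$ for some $p$. By continuity, there is a smallest $j\ge n$ such that $|U(\pi_jp)-z|\le\ep_j$. If $j>n$, then minimality implies that
\[
|U(\pi_jp)-U(\pi_{j-1}p)|>\ep_{j-1}-\ep_j>\tfrac13\,2^{-(n+j)/2}.
\]
Thus the event in \eqref{eq:hitball} is contained in $\bigcup_{j\ge n}\Omega_j$, where
\begin{align*}
\Omega_n&=\bigcup_{w\in D_n}\{|U(w)-z|\le2\ep\},\\
\Omega_j&=\bigcup_{w\in D_j}\left\{|U(w)-z|\le2\ep,\ \ |U(w)-U(\pi_{j-1}w)|>\tfrac13\,2^{-(n+j)/2}\right\},\qquad j>n.
\end{align*}
Hypothesis (1) gives $\P(\Omega_n)\le C\ep^{d-6}$. For $j>n$, we have $\Delta(w,\pi_{j-1}w)\le2^{1-j}\le2\ep$, so Markov's inequality and hypothesis (2) give
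\[
\P(\Omega_j)\le C\,2^{6j}\,\ep^d\,2^{-mj}\,2^{m(n+j)/2}=C\ep^{d-6}\,2^{-(m/2-6)(j-n)}.
\]
These bounds are summable because $m>12$, and \eqref{eq:hitball} follows.

Given $\rho\in(0,1]$, choose $n$ with $\rho\le2^{-n}<2\rho$. By \eqref{eq:hitball}, any open ball of radius $\rho$ meets $U(I\times J)$ with probability at most $C(2\rho)^{d-6}$. Hence, for every cover of $A$ by open balls with radii $\rho_i\le1$,
\[
\P\{U(I\times J)\cap A\neq\emptyset\}\le C\sum_i(2\rho_i)^{d-6}.
\]
Taking the infimum over such covers proves \eqref{eq:main}. \qed

\section{Proof of Theorem \ref{th:two}}\label{s:two}

\subsection{Conditioning on the older noise}

The following lemma separates a random variable from the small ball event with no loss in the exponent $d$.

\begin{lemma}\label{lem:sep}
Let $p=(t,x)$, $s$, $z$ and $r$ be as in Proposition \ref{pr:ball}. Let $Y\ge0$ be a random variable with $\E[Y^2\mid\F_s]\le b^2$ a.s., where $b\ge0$ is a constant. Then
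\[
\E\left[Y\,\one_{\{|U(p)-z|\le r\}}\right]\le C\,b\,r^d.
\]
\end{lemma}

\begin{proof}
Let $R=|U(p)-M_s(p)|/r$. We have $U(p)-M_s(p)=Z(G_p\one_{[s,t]})$, and $\|G_p\one_{[s,t]}\|_{L^2}\le r$ by \eqref{eq:G1}. By Lemma \ref{lem:BDG}, $\E[(1+R)^{2d+4}\mid\F_s]\le C$. The conditional Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:CS}
\E\left[Y(1+R)^{d+2}\mid\F_s\right]\le Cb .
\end{equation}
If $|U(p)-z|\le r$, then the integer $\ell=\lfloor R\rfloor+1$ satisfies both $\ell\le1+R$ and $|M_s(p)-z|\le(1+R)r\le2\ell r$. Consequently,
\[
\one_{\{|U(p)-z|\le r\}}\le(1+R)^{d+2}\sum_{\ell\ge1}\ell^{-d-2}\,\one_{\{|M_s(p)-z|\le2\ell r\}}.
\]
The indicators on the right are $\F_s$-measurable. Multiplying by $Y$, then using \eqref{eq:CS} and Proposition \ref{pr:ball}, we obtain
\[
\E\left[Y\,\one_{\{|U(p)-z|\le r\}}\right]\le Cb\sum_{\ell\ge1}\ell^{-d-2}(2\ell r)^d\le C\,b\,r^d.\qedhere
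\]
\end{proof}

\subsection{Summing over time scales}

Let $p=(t,x)$ and $q=(t',x')$ belong to $I\times J$, with $t'\le t$ and $\Delta:=\Delta(p,q)\le\ep$. Set $s_{-1}=t$ and, for $k\ge0$,
\[
r_k=2^k\ep,\qquad s_k=\max(t'-r_k^4,\,0),\qquad h_k=(G_p-G_q)\,\one_{[s_k,s_{k-1}]}.
\]
Then $U(p)-U(q)=\sum_{k\ge0}Z(h_k)$, and only finitely many terms are nonzero. Moreover,
\begin{equation}\label{eq:hk}
\|h_k\|_{L^2}\le C\,2^{-k}\Delta .
\end{equation}
Indeed, for $k=0$ this follows from \eqref{eq:G2}. For $k\ge1$, either $s_{k-1}=0$ and $h_k$ vanishes, or \eqref{eq:G3} gives $\|h_k\|_{L^2}\le C\Delta^2/r_{k-1}$, and we use $\Delta\le\ep$.

By \eqref{eq:hk} and Lemma \ref{lem:BDG},
\[
\E\left[|Z(h_k)|^{2m}\mid\F_{s_k}\right]\le C(2^{-k}\Delta)^{2m}.
\]
Since $t-s_k\le\ep^4+r_k^4\le(2r_k)^4$, we can apply Lemma \ref{lem:sep} with $Y=|Z(h_k)|^m$, $s=s_k$ and $r=2r_k$. Because $\ep\le2r_k$, this gives
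\[
\E\left[|Z(h_k)|^m\,\one_{\{|U(p)-z|\le\ep\}}\right]\le C(2^{-k}\Delta)^m(2^k\ep)^d .
\]
By Minkowski's inequality,
\[
\left\|(U(p)-U(q))\,\one_{\{|U(p)-z|\le\ep\}}\right\|_m\le C\,\ep^{d/m}\Delta\sum_{k\ge0}2^{-k(1-d/m)}.
\]
The series converges because $m>d$. This proves \eqref{eq:two}. \qed

\section{Technical results}\label{s:tech}

The two lemmas below are standard and do not depend on Sections \ref{s:ball}--\ref{s:two}.

\begin{lemma}\label{lem:kernel}
Let $p=(t,x)$ and $q=(t',x')$ with $0\le t'\le t$, and let $\Delta=\Delta(p,q)$. Then
\begin{gather}
\int_\R G_p(s,y)^2\,\d y=\frac1{2\sqrt{\pi(t-s)}},\qquad
\|G_p\one_{[s,t]}\|_{L^2}^2=\sqrt{\frac{t-s}{\pi}}\qquad(0\le s<t),\label{eq:G1}\\
\|G_p-G_q\|_{L^2}\le C\Delta,\label{eq:G2}\\
\|(G_p-G_q)\one_{[0,t'-r^4]}\|_{L^2}\le C\Delta^2/r\qquad(0<r\le(t')^{1/4}).\label{eq:G3}
\end{gather}
\end{lemma}

\begin{proof}
Direct integration gives \eqref{eq:G1}. For $s<t'$, Plancherel's identity gives
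\[
\int_\R(G_p-G_q)^2(s,y)\,\d y=\frac1{2\pi}\int_\R\e^{-(t'-s)\lambda^2}\left|1-\e^{-(t-t')\lambda^2/2-\mathrm i(x-x')\lambda}\right|^2\d\lambda .
\]
Since $|1-\e^{-\alpha-\mathrm i\beta}|\le\min(2,\sqrt\alpha+|\beta|)$ for $\alpha\ge0$ and $\beta\in\R$, the modulus in this integral is at most $2\min(1,\Delta^2|\lambda|)$. Integrating over $s$, we see that for $0\le r\le(t')^{1/4}$,
\[
\|(G_p-G_q)\one_{[0,t'-r^4]}\|_{L^2}^2\le\frac2\pi\int_\R\e^{-r^4\lambda^2}\min(\lambda^{-2},\Delta^4)\,\d\lambda .
\]
For $r>0$, the last integral is at most $\sqrt\pi\,\Delta^4/r^2$, which proves \eqref{eq:G3}. For $r=0$, it equals $4\Delta^2$. On the remaining time interval $[t',t]$, $G_q$ vanishes and $\|G_p\one_{[t',t]}\|_{L^2}^2\le\Delta^2$ by \eqref{eq:G1}. This proves \eqref{eq:G2}.
\end{proof}

\begin{lemma}\label{lem:BDG}
Let $m\ge2$ and $s\ge0$, and let $h\in L^2(\R_+\times\R)$ be deterministic and vanish on $[0,s)\times\R$. Then
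\[
\E\left[|Z(h)|^m\mid\F_s\right]\le C\|h\|_{L^2}^m\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $F\in\F_s$. The process $\theta\mapsto\one_F\,Z(h\one_{[0,\theta]})$ is a continuous martingale that vanishes up to time $s$. By \eqref{eq:QV} and \eqref{eq:H}, each of its coordinates has total quadratic variation at most $\one_F\,\Sigma^2\|h\|_{L^2}^2$. Burkholder's inequality gives $\E[\one_F|Z(h)|^m]\le C\|h\|_{L^2}^m\,\P(F)$, and $F\in\F_s$ is arbitrary.
\end{proof}

\end{document}
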